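\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Isometries of Lipschitz spaces]{Isometries of Lipschitz spaces with values in arbitrary normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

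\begin{abstract}
We study surjective linear isometries between the spaces $\Lip(X,E)$ and $\Lip(Y,F)$ of bounded Lipschitz functions, and obtain:
\begin{enumerate}
\item their form for arbitrary metric spaces $X,Y$ and arbitrary normed spaces $E,F$;
\item the exact class of Banach spaces $E$ for which the description given by Araujo and Dubarbie in the strictly convex case holds;
\item the isometric classification of these spaces, for Banach range spaces and separable $2$-connected base spaces.
\end{enumerate}
The class in (2) consists of the spaces that have trivial centralizer and are not themselves spaces of Lipschitz functions on two or more points. Separability cannot be dropped in (3).
\end{abstract}

\maketitle

\section{Introduction}

Surjective linear isometries between spaces of bounded scalar Lipschitz functions, normed by the maximum of the supremum norm and the Lipschitz number, are close to weighted composition maps, although not always of that form (see \cite{M,W}). For vector-valued functions, all the descriptions known to us restrict the range spaces. This leaves three questions:
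\begin{enumerate}
\item\label{q1} What is the form of an isometry from $\Lip(X,E)$ onto $\Lip(Y,F)$ when nothing is assumed about $E$ and $F$?
\item\label{q2} For which Banach spaces $E$ are the isometries given by the same formulas as in the scalar case?
\item\label{q3} When are $\Lip(X,E)$ and $\Lip(Y,F)$ linearly isometric?
\end{enumerate}

Strictly convex range spaces were treated by Jim\'enez-Vargas and Villegas-Vallecillos \cite{JV} over compact base spaces, and then by Araujo and Dubarbie \cite{AD} over arbitrary ones. The main theorem of \cite{AD} says that every isometry is a weighted composition map, possibly followed by an explicit involution. We call such maps \emph{elementary}.

Later work relaxed strict convexity, for compact base spaces. Botelho, Fleming and Jamison \cite{BFJ} considered quasi sub-reflexive Banach spaces with trivial centralizer, and Ranjbar-Motlagh \cite{R} removed quasi sub-reflexivity. Both results assume that the isometry has Property {\bf Q}: at each point of $Y$, the images of the constant functions take every value in $F$. This assumption is not needed for smooth reflexive spaces over pathwise connected compacta \cite[Theorem 10]{BFJ}. Mojahedi and Sady \cite{MS1,MS2} allow normed spaces subject to conditions on the faces of the unit ball, again with a hypothesis on the images of the constants.

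Without such hypotheses, two further kinds of isometries occur. If $E=\Lip(Y,G)$ and $F=\Lip(X,G)$, the two variables can be exchanged. Exchanges of this kind appear in Jarosz's work \cite{J} on injective tensor products in which one factor has a strictly convex dual. Also, if $E$ has a nontrivial centralizer, a different scalar isometry can act along each extreme functional of $E$. This is familiar from Behrends' theory of continuous functions \cite{B}, and occurs for $C(K)$-valued Lipschitz functions with the sum norm in \cite{HO}.

We prove that nothing else can happen, which answers (\ref{q1}) (Theorem~\ref{main} and Proposition~\ref{components}). For trivial centralizers the description becomes a short list (Theorem~\ref{trivial}), and this gives a necessary and sufficient condition in (\ref{q2}) (Theorem~\ref{sharp}). Question (\ref{q3}) is answered for Banach range spaces and separable $2$-connected base spaces (Corollary~\ref{class}).

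The earlier proofs rely on showing that the supremum norm is preserved, which fails for an exchange of variables. We use instead Baire's theorem to find extreme functionals that are point evaluations on both sides, and we follow them as the point moves. The use of the centralizer at the end is modelled on \cite{B}. From \cite{AD} we use the scalar case of the main theorem, and an argument recalled in Remark~\ref{incomplete}.

\section{Preliminaries and notation}

Let $X$ be a nonempty metric space and $E$ a real or complex normed space. The space $\Lip(X,E)$ of bounded Lipschitz functions carries the norm $\|f\|=\max\{\|f\|_\infty,L(f)\}$, where $L(f)$ is the Lipschitz number. We write $\Lip(X)=\Lip(X,\R)$. Replacing $d$ by $\min\{d,2\}$ does not change this norm, so \emph{all metrics are assumed to be bounded by $2$}. Hats denote completions, and each $f\in\Lip(X,E)$ is extended by continuity to a map $\hX\to\widehat E$. The constant function with value $\e$ is $\tilde\e$.

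A \emph{$2$-component} of $X$ is a class of points that can be joined by finite chains with steps shorter than $2$, and $X$ is \emph{$2$-connected} if it has only one. The set of linear isometries of $E$ onto $F$ is $I(E,F)$. The range spaces $E$ and $F$ are nonzero, but their summands may be zero.

By $E^*$ we always mean the \emph{real} dual. We write $\Ext(E)$ for the set of extreme points of its unit ball $B_{E^*}$, with the weak$^*$ topology. By two theorems of Choquet \cite[Sections 25 and 27]{C}, $\Ext(E)$ is a Baire space, and each of its points has a base of neighbourhoods in $B_{E^*}$ formed by open slices. A property holds for \emph{generic} $u$ if it fails only on a meagre set; it then holds on a dense set.

A \emph{multiplier} of $E$ is a bounded real-linear $W:E\to E$ such that $u\circ W\in\R u$ for all $u\in\Ext(E)$. It suffices to check this on a dense set. We say that $E$ has \emph{trivial centralizer} if all its multipliers are real multiples of the identity. For Banach spaces this is the usual notion \cite{B}.

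Following \cite{AD}, $Y$ is of \emph{type} $\mathbf A$ if there are a partition of $Y$ into nonempty sets $\mathfrak A,\mathfrak B$ and a map $\varphi:\mathfrak A\to\mathfrak B$ such that
\[
d(y,z)=\min\{2,1+d(\varphi(y),z)\}\qquad(y\in\mathfrak A,\ z\in\mathfrak B),
\]
and $d(y,y')=2$ whenever $y,y'\in\mathfrak A$ and $\varphi(y)\ne\varphi(y')$. Setting $S_\varphi g=g$ on $\mathfrak B$ and $S_\varphi g=g\circ\varphi-g$ on $\mathfrak A$ then defines an involutive isometry of $\Lip(Y,F)$, for any $F$.

In the next three definitions, $T:\Lip(X,E)\to\Lip(Y,F)$ is a linear bijection.

\begin{definition}
$T$ is \emph{elementary} if
\[
Tf=R\bigl(y\mapsto J_y f(h(y))\bigr)\qquad(f\in\Lip(X,E)),
\]
where $h$ is an isometry of $\hY$ onto $\hX$, the map $y\mapsto J_y\in I(E,F)$ is constant on each $2$-component of $\hY$, and $R$ is the identity or an operator $S_\varphi$ on $\Lip(\hY,\widehat F)$.
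\end{definition}

By \cite[Theorems 3.1 and 3.4]{AD}, every linear isometry of $\Lip(X)$ onto $\Lip(Y)$ is elementary. We call this the \emph{scalar theorem}.

\begin{definition}
$T$ is a \emph{flip} if there are a normed space $G$ and maps $U\in I(E,\Lip(Y,G))$ and $U'\in I(F,\Lip(X,G))$ such that
\[
U'(Tf(y))(x)=U(f(x))(y)\qquad(f\in\Lip(X,E),\ x\in X,\ y\in Y).
\]
\end{definition}

Let $\delta_x\in\Lip(X)^*$ be the evaluation at $x\in\hX$, and put
\[
\mathcal M(X)=\{\pm\delta_x:x\in\hX\}\cup\{\delta_x-\delta_z: x,z\in\hX,\ d(x,z)=1\},
\]
with the metric given by the norm of $\Lip(X)^*$.

\begin{definition}\label{fibred}
$T$ is \emph{fibred} if there is $J\in I(E,F)$ with the following property. Given a countable set $Y_0\subset Y$, for generic $v\in\Ext(F)$ there is an isometric map $y\mapsto\omega_y$ from $Y_0$ into $\mathcal M(X)$ such that
\[
v(Tf(y))=\omega_y(v\circ J\circ f)\qquad(f\in\Lip(X,E),\ y\in Y_0);
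\]
and the same holds for $T^{-1}$ and $J^{-1}$.
\end{definition}

All three kinds of maps are isometries. For flips, this is because the norm of $\Lip(X,\Lip(Y,G))$ is symmetric in the two variables. For fibred maps, two-point sets $Y_0$ show that $T$ is a contraction, and likewise $T^{-1}$.

\section{Main results}

We begin with the results that need no hypothesis on $E$ and $F$. They are proved in Section~\ref{sdec}. The results on trivial centralizers are proved in Section~\ref{striv}.

\begin{theorem}\label{main}
Let $X,Y$ be $2$-connected metric spaces and $E,F$ normed spaces. A linear bijection $T:\Lip(X,E)\to\Lip(Y,F)$ is an isometry if and only if
\[
E=E_0\oplus_\infty E_1,\qquad F=F_0\oplus_\infty F_1,\qquad T=T_0\oplus T_1,
\]
where $T_0:\Lip(X,E_0)\to\Lip(Y,F_0)$ is a flip and $T_1:\Lip(X,E_1)\to\Lip(Y,F_1)$ is fibred.
\end{theorem}

General base spaces reduce to $2$-connected ones.

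\begin{proposition}\label{components}
Let $T:\Lip(X,E)\to\Lip(Y,F)$ be a surjective linear isometry, and let $X_i$ and $Y_j$ be the $2$-components of $X$ and $Y$. There are $\ell_\infty$-summands $E_{ij}$ of $E$ and $F_{ij}$ of $F$ such that $T$ is the $\ell_\infty$-sum of isometries from $\Lip(X_i,E_{ij})$ onto $\Lip(Y_j,F_{ij})$.
\end{proposition}

Over separable base spaces, a fibred map is a family of scalar isometries.

\begin{proposition}\label{separable}
Let $X,Y$ be separable, and let $T$ be fibred, with $J$ as in Definition~\ref{fibred}. For generic $v\in\Ext(F)$ there is $S_v\in I(\Lip(X),\Lip(Y))$ such that $v\circ Tf=S_v(v\circ J\circ f)$ for all $f$.
\end{proposition}

When the centralizers are trivial, the dependence on $v$ disappears.

\begin{theorem}\label{trivial}
Let $X,Y$ be metric spaces, let $E,F$ be normed spaces with trivial centralizer, and let $T:\Lip(X,E)\to\Lip(Y,F)$ be a surjective linear isometry. The $2$-components of $X$ and $Y$ can be matched bijectively so that $T$ is the $\ell_\infty$-sum of maps $T_i:\Lip(X_i,E)\to\Lip(Y_i,F)$, each of which is elementary or a flip.
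\end{theorem}

\begin{theorem}\label{sharp}
For a Banach space $E$, the following are equivalent:
\begin{enumerate}
\item for all $X$ and $Y$, every linear isometry of $\Lip(X,E)$ onto $\Lip(Y,E)$ is elementary;
\item for all $X$, every linear isometry of $\Lip(X,E)$ onto itself is elementary;
\item $E$ has trivial centralizer, and is not linearly isometric to any space $\Lip(Z,G)$ where $Z$ has more than one point.
\end{enumerate}
Moreover, if $E$ and $F$ are normed spaces satisfying {\rm(3)}, then every linear isometry of $\Lip(X,E)$ onto $\Lip(Y,F)$ is elementary.
\end{theorem}

\begin{remark}\label{incomplete}
The last assertion contains the main theorem of \cite{AD}. Indeed, let $E$ be strictly convex. It is not a space $\Lip(Z,G)$ as in (3), because the unit sphere of such a space contains segments. Let $W$ be a multiplier, let $\|\e\|=1$, and take $u\in\Ext(E)$ with $u(\e)=1$, say $u\circ W=cu$. The vectors $\e-t(W-c)^2\e$ have norm $1$ for small $t\ge0$. Hence $(W-c)^2\e=0$, and so $W\e=c\e$. Thus every vector is an eigenvector, and $W$ is scalar.

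If $E$ is incomplete, an elementary map satisfies $h(Y)=X$ and $\varphi(\mathfrak A\cap Y)\subset Y$, by the following argument from \cite{AD}. Take $\e_n\in E$ with $\|\e_n\|\le4^{-n}$ and $\sum\e_n\notin E$. For $x\in\hX\setminus X$, the function $\sum_n\max\{0,1-2^nd(\cdot,x)\}\e_n$ is in $\Lip(X,E)$, vanishes at distance $1$ from $x$, and has a value outside $E$ at $x$. So $x$ cannot occur in the formula for $Tf(y)$ with $y\in Y$. The same applies to $T^{-1}$.
\end{remark}

\begin{example}
The real normed planes that fail (3) are exactly those isometric to $\R^2$ with a norm $\max\{|\alpha|,|\beta|,|\alpha-\beta|/t\}$, $0<t\le2$. These are the spaces $\Lip(Z)$ with $Z$ a pair of points at distance $t$. For $t<2$ their centralizer is trivial, so triviality of the centralizer alone does not suffice in Theorem~\ref{sharp}.
\end{example}

\begin{corollary}\label{class}
Let $X,Y$ be separable and $2$-connected, and let $E,F$ be Banach spaces. Then $\Lip(X,E)$ and $\Lip(Y,F)$ are linearly isometric if and only if one of the following holds:
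\begin{enumerate}
\item $\hX$ and $\hY$ are isometric, and $E$ and $F$ are linearly isometric;
\item for some $G$, the spaces $E$ and $F$ are linearly isometric to $\Lip(Y,G)$ and $\Lip(X,G)$, respectively.
\end{enumerate}
If $\hX$ and $\hY$ are not isometric, every surjective linear isometry is a flip.
\end{corollary}

The next example, suggested by the collapse of cardinals in set theory, shows that separability is needed in Corollary~\ref{class}. It also explains the countable sets in Definition~\ref{fibred}.

\begin{example}
Let $X=\mathbb N$ and let $Y$ be uncountable, all nonzero distances being $1$. Let $\Omega$ be the set of injections $\sigma:X\to Y$, a closed subset of $Y^{\mathbb N}$. Let $E$ be the space of bounded real functions on $\Omega$ with the Baire property, modulo meagre sets, with the essential supremum norm. For each $y$, the set of those $\sigma$ whose range contains $y$ is open and dense. The formulas
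\[
Tf(y)(\sigma)=f(\sigma^{-1}(y))(\sigma),\qquad T^{-1}g(x)(\sigma)=g(\sigma(x))(\sigma)
\]
glue functions over families of disjoint clopen sets. By the Banach category theorem they define mutually inverse contractions between $\Lip(X,E)$ and $\Lip(Y,E)$. Yet (1) clearly fails. So does (2): $E$ is a $C(K)$ space, so distinct points of $\Ext(E)$ are at distance $2$, which is false for $\Lip(Y,G)$ by Lemma~\ref{ext}(1).
\end{example}

\section{The extreme points of the dual ball}\label{sext}

From now on we regard all spaces as real. The complex case is dealt with in the proofs of the theorems.

Put $V=\Lip(X,E)$. Functionals on $V$ are extended to its closure in $\Lip(\hX,\widehat E)$, which contains the products $a\e$ with $a\in\Lip(X)$ and $\e\in\widehat E$. For $\phi\in V^*$, define $\phi_E\in E^*$ by $\phi_E(\e)=\phi(\tilde\e)$. For $u\in E^*$ and $\mu\in\Lip(X)^*$, put
\[
(u\ot\mu)(f)=\mu(u\circ f),\qquad\text{so that}\quad\|u\ot\mu\|=\|u\|\,\|\mu\|.
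\]
We have $\|\delta_x-\delta_z\|=d(x,z)$ and $\|\delta_x+\delta_z\|=2$. The \emph{molecules} of $X$ are the functionals $\delta_x$ and $m_{xz}=(\delta_x-\delta_z)/d(x,z)$, where $x,z\in\hX$ and $0<d(x,z)<2$.

Let $\pi_z=1-d(\cdot,z)/2$. Testing on $\tilde\e$ and $\pi_x\e$ shows that, for $u\ne0$, a bounded net $u_i\ot\delta_{x_i}$ tends weak$^*$ to $u\ot\delta_x$ if and only if $u_i\to u$ weak$^*$ and $x_i\to x$. Also, the set of all $u\ot\delta_x$ is norm closed, since $\hX$ is complete.

\begin{lemma}\label{peak}
If $\phi\in V^*$, $z\in\hX$ and $\|\e\|\le1$, then
\[
\|\phi-\phi_E\ot\delta_z\|\le2\bigl(\|\phi\|-\phi(\pi_z\e)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\|f\|\le1$ and $g=f-\widetilde{f(z)}$. Then $\|\pi_z\e+g/2\|\le1$, and $\phi(g)=(\phi-\phi_E\ot\delta_z)(f)$.
\end{proof}

We call a molecule $\mu$ \emph{exposed} if there are $a\in\Lip(X)$ with $\|a\|=\mu(a)=1$ and a constant $C$ such that
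\begin{equation}\label{exposed}
\dist(\phi,E^*\ot\mu)\le C\bigl(\|\phi\|-\phi(a\e)\bigr)\qquad(\phi\in V^*,\ \|\e\|\le1).
\end{equation}
This is a vector-valued form of strong exposure in Lipschitz-free spaces (cf.\ \cite{GPR}). Every $\delta_x$ is exposed, by Lemma~\ref{peak}. A pair of distinct points $x,z\in\hX$ is a \emph{link} if $d(x,z)<1/25$, or if $d(x,z)<2$ and $m_{xz}$ is exposed.

\begin{lemma}\label{chain}
If $X$ is $2$-connected, any two points of $\hX$ are joined by a finite chain of links.
\end{lemma}

\begin{proof}
Let $X_1$ be the set of points so joined to a given one, and suppose $X_2=\hX\setminus X_1$ is nonempty. Then $D=d(X_1,X_2)\in[1/25,2)$, and both sets are closed. Put $\eps=D/8$. Ekeland's variational principle \cite{E}, applied to $d$ on $X_1\times X_2$, gives $x\in X_1$ and $z\in X_2$ with $t=d(x,z)<2$ and
\[
d(x',z')\ge t-\eps\sigma,\qquad\sigma=d(x,x')+d(z,z'),
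\]
for all $x'\in X_1$, $z'\in X_2$. Define $a=t/2-2\eps d(\cdot,x)\ge0$ on $X_1$ and $a=-t/2+2\eps d(\cdot,z)\le0$ on $X_2$. Let $\eta=\min\{\eps,(1-t/2)/3\}$.

Given $\|f\|\le1$, put $g=f-\mathbf 1_{X_1}(f(x)-f(z))$. We claim that $\|a\e+\eta g\|\le1$ when $\|\e\|\le1$. The supremum norm is at most $t/2+3\eta\le1$. On each $X_k$ the Lipschitz number is at most $3\eps<1$. The increment between $x'\in X_1$ and $z'\in X_2$ has norm at most $t-2\eps\sigma+\eta\sigma\le d(x',z')$. This proves the claim, so $\eta\phi(g)\le\|\phi\|-\phi(a\e)$.

Finally, $\phi(f)-\phi(g)=(w\ot m_{xz})(f)$, where $w(\e')=t\phi(\mathbf 1_{X_1}\e')$. Hence $m_{xz}$ is exposed, contrary to $z\notin X_1$.
\end{proof}

\begin{lemma}\label{ext}
\begin{enumerate}
\item If $u\in\Ext(E)$ and $\mu$ is exposed, then $u\ot\mu\in\Ext(V)$.
\item Every $\phi\in\Ext(V)$ is the weak$^*$ limit of a net $u_i\ot\mu_i$, with $u_i\in\Ext(E)$ and $\mu_i$ molecules. In particular, the bilinear form $(a,\e)\mapsto\phi(a\e)$ has rank at most one.
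\item If moreover $\phi_E=u\ne0$, we can take $\mu_i=\delta_{x_i}$, and for all $a$, $\e$ and $z$,
\[
\phi(a\e)=u(\e)\lim a(x_i),\qquad\|\phi-u\ot\delta_z\|\le\lim d(x_i,z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u\ot\mu$ is the midpoint of two points of $B_{V^*}$, both lie in $E^*\ot\mu$ by \eqref{exposed}. As $u$ is extreme, they coincide.

(2) The functionals $u\ot\mu$ form a symmetric norming set, so Milman's converse of the Krein--Milman theorem applies. We pass to a universal subnet, so that $(u_i)$ and $(\mu_i)$ converge weak$^*$.

(3) Each $m_{xz}$ vanishes on constants, so eventually $\mu_i=\delta_{x_i}$, and $u_i\to u$. Then $(\phi-u\ot\delta_z)(f)=\lim u_i(f(x_i)-f(z))$.
\end{proof}

\begin{lemma}\label{norms}
Let $u,u'\in E^*$ have norm $1$, and let $x,x'\in\hX$ with $t=d(x,x')>0$. Put $\phi=u\ot\delta_x$ and $\psi=u\ot\delta_{x'}$.
\begin{enumerate}
\item $\|u\ot\delta_x-u'\ot\delta_{x'}\|=\min_{w\in E^*}\bigl(\|u-w\|+\|u'-w\|+t\|w\|\bigr)$.
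\item $\|u\ot\delta_x-u'\ot\delta_{x'}\|\ge t+(1-t/2)\|u-u'\|$.
\item If $t<2$, and $\phi-\psi$ is a finite sum $\sum\theta_k$ with $\sum\|\theta_k\|=t$, then $(\theta_k)_E=0$ for all $k$.
\item If $\chi_1,\chi_2\in\Ext(V)$ and $(\chi_1)_E=(\chi_2)_E=u$, then
\[
\|\chi_1+\chi_2-\phi-\psi\|\ge\sum_{j=1}^2\min\{\|\chi_j-\phi\|,\|\chi_j-\psi\|\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\max\{\|\e\|,\|\e'\|,\|\e-\e'\|/t\}\le1$, the function $\e+\min\{1,d(\cdot,x)/t\}(\e'-\e)$ is in the unit ball and takes the values $\e,\e'$ at $x,x'$. So the left side is the norm of $(\e,\e')\mapsto u(\e)-u'(\e')$ on the subspace $\{(\e,\e',(\e-\e')/t)\}$ of $E\oplus_\infty E\oplus_\infty E$. Now apply the Hahn--Banach theorem.

(2) In (1), the number $\sigma=\|u-w\|+\|u'-w\|$ satisfies $\sigma\ge\|u-u'\|$ and $\|w\|\ge1-\sigma/2$.

(3) Let $a=t/2-\min\{t,d(\cdot,x)\}$. For unit vectors $\e,\e'$, the functions $g_\pm=a\e\pm(1-t/2)\tilde\e'$ are in the unit ball, and $\sum\theta_k(g_\pm)=tu(\e)$. Hence both numbers $\theta_k(g_\pm)$ lie in $[\|\theta_k\|-t(1-u(\e)),\|\theta_k\|]$. Subtract them and let $u(\e)\to1$.

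(4) Test on $(\dist(\cdot,\{x,x'\})-1)\e$ with $u(\e)\to1$, and use Lemma~\ref{ext}(3).
\end{proof}

\section{The case when a node is crossed}\label{scross}

Until the end of the proof of Theorem~\ref{main}, $X$ and $Y$ are $2$-connected with more than one point, and $T$ is a linear isometry of $V=\Lip(X,E)$ onto $\Lip(Y,F)$. We identify the two spaces through $T$. Thus $V$ also carries the functionals $v\ot\nu$, with $v\in F^*$ and $\nu\in\Lip(Y)^*$, and each $\phi\in V^*$ has a second restriction $\phi_F$, to the functions constant on $Y$. Every statement has a \emph{mirror} version, in which $(X,E)$ and $(Y,F)$ are exchanged.

A \emph{node} is a functional that can be written in both forms
\[
u\ot\delta_x=v\ot\delta_y\qquad(u\in\Ext(E),\ v\in\Ext(F),\ x\in\hX,\ y\in\hY).
\]
Given an exposed molecule $\nu$ of $Y$, we call $v\in\Ext(F)$ \emph{regular for $\nu$} if either $(v\ot\nu)_E=0$, or $v\ot\nu=u\ot\delta_x$ for some $u\in\Ext(E)$ and $x\in\hX$.

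\begin{lemma}\label{regular}
Generic $v\in\Ext(F)$ is regular for $\nu$.
\end{lemma}

\begin{proof}
The set $O=\{v\in\Ext(F):(v\ot\nu)_E\ne0\}$ is open. So is the set $O_\eps$ of those $v\in\Ext(F)$ with $(v\ot\nu)(\pi_z\e)>1-\eps$ for some $z\in\hX$ and $\|\e\|\le1$. If $v\in\bigcap_nO_{1/n}$, then $v\ot\nu$ is a norm limit of functionals $u\ot\delta_z$, by Lemma~\ref{peak}. Hence it is itself of this form, and $u$ is extreme because $v\ot\nu$ is. It remains to show that $O\subset\overline{O_\eps}$.

Let $v\in O$, and take a slice $\{w\in B_{F^*}:w(\f)>\alpha\}$ containing $v$, with $\|\f\|=1$ and $\alpha\ge-2$. By Lemma~\ref{ext}, $v\ot\nu$ is the limit of a net $\phi_i=u_i\ot\delta_{x_i}$. By the mirror of \eqref{exposed}, there are $w_i\in B_{F^*}$ with $\|\phi_i-w_i\ot\nu\|\to0$, and then $w_i\to v$. Put $N=3/\eps$. For large $i$ and a suitable unit vector $\e$, the weak$^*$ continuous linear function
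\[
w\mapsto w(\f)+N(w\ot\nu)(\pi_{x_i}\e)
\]
exceeds $\alpha+N$ at $w_i$. It therefore does so at some $v'\in\Ext(F)$. This $v'$ belongs to the slice and to $O_\eps$.
\end{proof}

\begin{lemma}\label{two}
Let $\phi=u\ot\delta_x=v\ot\delta_y$ and $\psi=u\ot\delta_{x'}=v'\ot\delta_{y'}$ be nodes with $0<d(x,x')<2$. Then $v=v'$ or $y=y'$.
\end{lemma}

\begin{proof}
Put $t=d(x,x')$, $r=\|v-v'\|$ and $\rho=d(y,y')$, and suppose $\rho>0$. By the mirror of Lemma~\ref{norms}(1), there is $w\in F^*$ such that the norms of the three terms in
\[
\phi-\psi=(v-w)\ot\delta_y+w\ot(\delta_y-\delta_{y'})+(w-v')\ot\delta_{y'}
\]
add up to $t$. By Lemma~\ref{norms}(3), $(w\ot\delta_y)_E=u$. Hence $\|w\|\ge1$, and $t\ge r+\rho$.

Let $\chi_1=v\ot\delta_{y'}$ and $\chi_2=v'\ot\delta_y$. The distances from each $\chi_j$ to $\phi$ and $\psi$ are $r$ and $\rho$, in some order. So $t=r+\rho$, and Lemma~\ref{norms}(3) gives $(\chi_j)_E=u$. By Lemma~\ref{norms}(4),
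\[
2\min\{r,\rho\}\le\|\chi_1+\chi_2-\phi-\psi\|=\|(v-v')\ot(\delta_y-\delta_{y'})\|=r\rho.
\]
Since $r,\rho<2$, this forces $r=0$.
\end{proof}

\begin{lemma}\label{three}
Let $u\ot\delta_x=v\ot\delta_y$ be a node, let $0<s=d(y,y')<2$, and put $\chi=v\ot\delta_{y'}$. Exactly one of the following holds:
\begin{itemize}
\item[(C)] $\chi=u'\ot\delta_x$ for some $u'\in\Ext(E)$, $u'\ne u$;
\item[(P)] $\chi_E=u$;
\item[(Z)] $\chi_E=0$.
\end{itemize}
If {\rm(Z)} holds and $y,y'$ is a link, then $s=1$ and $m_{yy'}$ is exposed.
\end{lemma}

\begin{proof}
The three cases are clearly exclusive. Suppose first that $v$ is regular for $\delta_{y'}$, and for $m_{yy'}$ if this is exposed. If $\chi_E\ne0$, then $\chi$ is a node, and the mirror of Lemma~\ref{two} gives (C) or (P). If $\chi_E=0$, then $(v\ot m_{yy'})_E=u/s$, so $s\ge1$. For a link, $m_{yy'}$ is then exposed, and regularity gives $\|u/s\|=1$.

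In general, take $v_i\to v$ regular for these molecules and for $\delta_y$. Eventually $v_i\ot\delta_y$ is a node $u_i\ot\delta_{x_i}$, with $u_i\to u$ and $x_i\to x$. One of the three cases holds along a subnet, and it passes to the limit.
\end{proof}

The next lemma shows that case (C) spreads.

\begin{lemma}\label{square}
Let $\phi=u\ot\delta_x=v\ot\delta_y$ and $\psi=u\ot\delta_{x'}=v'\ot\delta_y$ be nodes with $0<d(x,x')<2$, and let $y,y'$ be a link. Then there is $u'\in\Ext(E)$ with
\[
v\ot\delta_{y'}=u'\ot\delta_x,\qquad v'\ot\delta_{y'}=u'\ot\delta_{x'}.
\]
\end{lemma}

\begin{proof}
Put $t=d(x,x')=\|v-v'\|$ and $s=d(y,y')$. The cases of Lemma~\ref{three} refer to the point $y'$.

\emph{Step 1. If $v$ is regular for $\delta_{y'}$, and for $m_{yy'}$ when this is exposed, then $\phi$ is in case {\rm(C)}.}

Suppose not. Let $\omega=\delta_{y'}$ in case (P), and $\omega=\delta_y-\delta_{y'}$ in case (Z). Then $\omega$ is an exposed molecule, $\|\delta_y-\omega\|=s$, and $(v\ot\omega)_E=u$. By regularity, $\chi:=v\ot\omega=u\ot\delta_z$ for some $z$. Put $\theta=v'\ot\omega\in\Ext(V)$. We have
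\[
\|\phi-\psi\|=\|\chi-\theta\|=t,\quad\|\phi-\chi\|=\|\psi-\theta\|=s,\quad\|\phi+\theta-\psi-\chi\|=st.
\]
There is $b$ in the unit ball of $\Lip(Y)$ with $b(y)=\omega(b)=1$. Testing on the functions $b\f$ gives $d(x',z)=\|\psi-\chi\|\ge t$.

If $\psi$ is in case (C), then $\theta=u''\ot\delta_{x'}$, with $\|u''\|=1$ and $\|u-u''\|=s$. As $s<2$ and $d(x',z)\ge t$, Lemma~\ref{norms}(2) gives $\|\chi-\theta\|\ge t+(1-t/2)s>t$, which is false. So $\psi$ is in case (P) or (Z), and $\theta_E$ is $u$ or $0$.

If $\theta_E=u$, apply Lemma~\ref{norms}(4) to the pair $\psi,\chi$ and the extreme points $\phi,\theta$. It gives $2\min\{s,t\}\le st$, which is false.

If $\theta_E=0$, one of $\phi,\psi$ is in case (Z). Hence $s=1$ and $\delta_y-\omega$ is an exposed molecule. So $\theta'=\psi-\theta$ is extreme, $\theta'_E=u$, and $\|\theta'-\psi\|=1$. Let $a=\min\{1,d(\cdot,x')\}$. By Lemma~\ref{ext}(3), $\theta'(a\e)=u(\e)$. Testing $\chi-\theta=\chi-\psi+\theta'$ on the functions $a\e$ yields $t\ge\min\{1,t\}+1$. This is also false, since $t<2$.

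\emph{Step 2. The general case.}

Take $v_i\to v$ as in Step 1 and regular for $\delta_y$. Eventually $v_i\ot\delta_y=u_i\ot\delta_{x_i}$, with $u_i\to u$ and $x_i\to x$. Now $(u_i\ot\delta_{x'})_F\to v'$, which is neither $v$ nor $0$. By the mirror of Lemma~\ref{three}, eventually $u_i\ot\delta_{x'}=v_i'\ot\delta_y$. So Step 1 applies to $v_i$, and in the limit $v\ot\delta_{y'}=u'\ot\delta_x$ for some $u'\in\Ext(E)$. Exchanging $\phi$ and $\psi$, we also get $v'\ot\delta_{y'}=u''\ot\delta_{x'}$. These two functionals are at distance $t$, so $u'=u''$ by Lemma~\ref{norms}(2).
\end{proof}

A \emph{grid} is a family of nodes
\[
\phi_{xy}=u_y\ot\delta_x=v_x\ot\delta_y\qquad(x\in\hX,\ y\in\hY).
\]
A node is \emph{crossed} if it belongs to a grid.

\begin{proposition}\label{grid}
Let $v\ot\delta_p=u\ot\delta_x$ and $v\ot\delta_{p'}=u'\ot\delta_{x'}$ be nodes with $d(p,p')<2$. If $u\ne u'$, they are crossed.
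\end{proposition}

\begin{proof}
We prove the mirror statement. By Lemma~\ref{two}, we then have nodes $\phi,\psi$ as in Lemma~\ref{square}. Moving along chains of links (Lemma~\ref{chain}), we obtain for every $y'\in\hY$ a functional $u_{y'}$ with $v\ot\delta_{y'}=u_{y'}\ot\delta_x$ and $v'\ot\delta_{y'}=u_{y'}\ot\delta_{x'}$.

If $0<d(y',y'')<2$, the nodes $v\ot\delta_{y'}$ and $v\ot\delta_{y''}$ satisfy the mirror of the hypothesis of Lemma~\ref{square}. So for every $z\in\hX$ there is $w\in\Ext(F)$ with $u_{y'}\ot\delta_z=w\ot\delta_{y'}$ and $u_{y''}\ot\delta_z=w\ot\delta_{y''}$. Since $\hY$ is $2$-connected, $w$ depends only on $z$. This gives a grid containing $\phi$ and $\psi$.
\end{proof}

\section{The case when a node is not crossed}\label{spar}

Let $V_1$ be the set of $f\in V$ annihilated by all crossed nodes. By the form of a grid,
\[
V_1=\Lip(X,E_1)=\Lip(Y,F_1),
\]
where $E_1$ is the common kernel of the functionals $u_y$ occurring in grids, and $F_1$ is that of the $v_x$. Let $\PP(F)$ be the open set of those $v\in\Ext(F)$ that do not vanish on $F_1$, and define $\PP(E)$ likewise. For $v\in\PP(F)$, no $v\ot\delta_y$ is a crossed node.

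Let $v\in\Ext(F)$ and $y\in\hY$. If $v\ot\delta_y=u\ot\delta_x$ is a node, we say that $y$ has \emph{label} $u$ and \emph{anchor} $y$ for $v$. We say that $y$ is \emph{twisted} for $v$, with label $u\in\Ext(E)$ and anchor $p$, if for some $x,z\in\hX$
\begin{equation}\label{twist}
v\ot\delta_p=u\ot\delta_x,\qquad v\ot(\delta_p-\delta_y)=u\ot\delta_z.
\end{equation}
In this case $v\ot\delta_y=u\ot(\delta_x-\delta_z)$ and $d(x,z)=d(p,y)=1$. More generally, $p$ is an \emph{$\eps$-anchor} of $y$ if, for some $u\in B_{E^*}$ and some $x,z$, both equations in \eqref{twist} hold up to an error of norm at most $\eps$.

\begin{lemma}\label{anchor}
Let $\eps\le1/25$ and $d(y,y')\le\eps$. If $p,p'$ are $\eps$-anchors of $y,y'$ for the same $v$, then $d(p,p')\le44\eps$.
\end{lemma}

\begin{proof}
Let $u,x,z$ and $u',x',z'$ be the corresponding data. We have $\|v\ot\delta_y-u\ot(\delta_x-\delta_z)\|\le2\eps$, so $d(x,z)>2/3$. Likewise $d(x',z')>2/3$, and
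\[
\|u\ot(\delta_x-\delta_z)-u'\ot(\delta_{x'}-\delta_{z'})\|\le5\eps.
\]
Let $a=\max\{0,1-3d(\cdot,x)\}$. Then $a(z)=0$ and $a(x')a(z')=0$, and multiplication by $a$ has norm at most $4$ on $V$. Applying its adjoint gives
\[
\|u\ot\delta_x-u'\ot(a(x')\delta_{x'}-a(z')\delta_{z'})\|\le20\eps,
\]
and therefore
\[
\|\delta_p-a(x')\delta_{p'}+a(z')(\delta_{p'}-\delta_{y'})\|\le22\eps.
\]
Evaluating at the constant $1$ shows that $|1-a(x')|\le22\eps<1$. Hence $a(z')=0$, and $\|\delta_p-\delta_{p'}\|\le44\eps$.
\end{proof}

\begin{lemma}\label{haslabel}
Fix $y\in\hY$. For generic $v\in\PP(F)$, either $v\ot\delta_y$ is a node or $y$ is twisted.
\end{lemma}

\begin{proof}
Let $O$ be the interior of the relatively closed set $\{v\in\PP(F):(v\ot\delta_y)_E=0\}$. By Lemma~\ref{regular}, it suffices to treat generic $v\in O$. Let $O_\eps$ be the open set of those $v\in O$ for which there are $p,x,z$ and $\|\e\|\le1$ with
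\[
d(p,y)<1+\eps,\quad(v\ot\delta_p)(\pi_x\e)>1-\eps,\quad\bigl(v\ot(\delta_p-\delta_y)\bigr)(\pi_z\e)>1-\eps.
\]
For such $v$, Lemma~\ref{peak} shows that $p$ is a $4\eps$-anchor of $y$, with $u=(v\ot\delta_p)_E$. If $v\in\bigcap_nO_{1/n}$, these approximate anchors form a Cauchy sequence, by Lemma~\ref{anchor}. Their limit $p$ satisfies \eqref{twist}, because the set of all $u\ot\delta_x$ is norm closed. It remains to prove that $O_\eps$ is dense in $O$.

Let $v\in O$, and write $v\ot\delta_y=\lim u_i\ot\mu_i$ as in Lemma~\ref{ext}(2). By the mirror of Lemma~\ref{regular}, we may take $u_i$ regular for the evaluations at the one or two points that occur in $\mu_i$. Since the limit does not vanish on $V_1$, we may assume $u_i\in\PP(E)$. Since $(u_i\ot\mu_i)_F\to v$, we may assume that these restrictions are nonzero.

Suppose $\mu_i=\delta_{x_i}$ along a subnet. Then $u_i\ot\mu_i$ is a node $v_i\ot\delta_{y_i}$, with $v_i\to v$ and $y_i\to y$. Eventually $v_i\in O$, so $1=\|(v_i\ot(\delta_{y_i}-\delta_y))_E\|\le d(y_i,y)$, which is absurd.

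So we may assume $\mu_i=m_{x_iz_i}$. If $u_i\ot\delta_{x_i}$ and $u_i\ot\delta_{z_i}$ were both nodes, the mirror of Proposition~\ref{grid} would give $(u_i\ot\mu_i)_F=0$. Hence exactly one is a node. Replacing $(u_i,x_i,z_i)$ by $(-u_i,z_i,x_i)$ if necessary, we have
\[
u_i\ot\delta_{x_i}=v_i\ot\delta_{p_i},\qquad(u_i\ot\delta_{z_i})_F=0.
\]
Then $t_i=d(x_i,z_i)\ge1$ and $v_i/t_i\to v$, so $t_i\to1$ and $v_i\to v$. The mirror of Lemma~\ref{peak} gives $\|u_i\ot\mu_i-(v_i/t_i)\ot\delta_y\|\to0$, that is,
\[
\|v_i\ot(\delta_{p_i}-\delta_y)-u_i\ot\delta_{z_i}\|\to0.
\]
Taking $\e$ with $u_i(\e)$ close to $1$, we see that eventually $v_i\in O_\eps$.
\end{proof}

\begin{proposition}\label{rows}
Let $Y_0\subset\hY$ be countable. For generic $v\in\PP(F)$, all points of $Y_0$ have labels, and these agree up to sign. Thus there are $u\in\PP(E)$ and $\omega_y\in\mathcal M(X)$ with
\[
v\ot\delta_y=u\ot\omega_y\qquad(y\in Y_0).
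\]
\end{proposition}

\begin{proof}
By Lemma~\ref{chain}, we may enlarge $Y_0$ so that its points are joined by chains of links inside $Y_0$. By Lemma~\ref{haslabel}, for generic $v\in\PP(F)$ they all have labels. The labels lie in $\PP(E)$, because $v\ot\delta_y$ does not vanish on $V_1$. Let $y,y'$ be a link in $Y_0$, with labels $u,u'$ and anchors $p,p'$. We show that $u=\pm u'$.

If $d(p,p')<2$, then $u=u'$ by Proposition~\ref{grid}. This covers the case of two nodes. It also covers the case $d(y,y')<1/25$. Indeed, a node and a twisted point are at distance at least $1$, as one sees by restricting to $E$, and for two twisted points Lemma~\ref{anchor} applies.

There remains the case in which $m_{yy'}$ is exposed and $y$, say, is twisted as in \eqref{twist}. Write $v\ot\delta_y=u\ot\omega$ and $v\ot\delta_{y'}=u'\ot\omega'$, where $\omega=\delta_x-\delta_z$. Their difference is a multiple of an extreme point. By the rank condition in Lemma~\ref{ext}(2), either $u'=\pm u$ or $\omega'=\pm\omega$. In the second case $y'$ is twisted too, with $\omega'=\delta_{x'}-\delta_{z'}$.

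If $\omega'=\omega$, then $x=x'$ and $d(p,p')=\|u-u'\|=d(y,y')<2$, and we are done. If $\omega'=-\omega$, then $x=z'$, $\|u+u'\|=d(y,y')<2$, and
\[
(u+u')\ot\delta_x=v\ot(\delta_p+\delta_{p'}-\delta_{y'}).
\]
But $d(p,y')\ge1$ and $d(p',y')=1$, so the function $\min\{1,d(\cdot,y')\}$ shows that the right side has norm at least $2$. This case is impossible.
\end{proof}

\section{The decomposition of $T$}\label{sdec}

For $x\in X$ and $y\in Y$, define contractions $J_y:E\to F$ and $K_x:F\to E$ by
\[
J_y\e=T\tilde\e(y),\qquad K_x\f=T^{-1}\tilde\f(x).
\]
They are Lipschitz functions of $y$ and $x$ in the operator norm, so they extend to the completions. Note that $v\circ J_y=(v\ot\delta_y)_E$ and $u\circ K_x=(u\ot\delta_x)_F$.

Let $E_0$ and $F_0$ be the common kernels of $\PP(E)$ and $\PP(F)$. By Proposition~\ref{rows} and its mirror,
\[
V_0:=\Lip(X,E_0)=\Lip(Y,F_0).
\]
Every $v\in\Ext(F)$ vanishes on $F_0$ or on $F_1$. Hence the sum $F_0+F_1$ is an $\ell_\infty$-sum, and so is $E_0+E_1$. In particular $V_0\cap V_1=\{0\}$, so the crossed nodes separate the points of $V_0$.

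\begin{lemma}\label{split}
$F=F_0+F_1$ and $E=E_0+E_1$.
\end{lemma}

\begin{proof}
Fix $y\in Y$ and distinct points $x_1,x_2\in X$. Fix $b_0\in\Lip(Y)$ with $b_0(y)=1$, supported in a set of diameter less than $d(x_1,x_2)$. For $x\in X$ and $b\in\Lip(Y)$, define operators on $F$ by
\[
W_{x,b}\f=J_y\bigl(T^{-1}(b\f)(x)\bigr),\qquad Z=W_{x_1,1}W_{x_2,1}W_{x_1,b_0}W_{x_2,b_0}.
\]
For a grid and any $x'\in\hX$, we have $v_{x'}\circ J_y=u_y$. Hence $v_{x'}\circ W_{x,b}=b(y)v_x$, and
\begin{equation}\label{lift}
v_{x'}\circ ZW_{x,1}=v_x.
\end{equation}

We claim that $Z(F)\subset F_0$. It suffices to show that $v\circ Z=0$ when $v\in\PP(F)$ is regular for $\delta_y$. This is clear if $v\circ J_y=0$. Otherwise $v\ot\delta_y=u\ot\delta_{x_0}$ with $u\in\PP(E)$, and $v(W_{x,b}\f)=(u\ot\delta_x)(b\f)$. By the mirror of Proposition~\ref{rows}, there is a universal net $u_i\to u$ with
\[
u_i\ot\delta_{x_k}=v_i\ot\omega_{k,i},\qquad\omega_{k,i}\in\mathcal M(Y),\quad k=0,1,2.
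\]
Since $(u_i\ot\delta_{x_0})_F\to v$, the signs can be chosen so that $v_i\to v$. Thus $v\circ W_{x_k,b}=\bigl(\lim\omega_{k,i}(b)\bigr)v$, and it is enough to see that
\[
\omega_{1,i}(1)\,\omega_{2,i}(1)\,\omega_{1,i}(b_0)\,\omega_{2,i}(b_0)=0.
\]
If the first two factors are nonzero, then $\omega_{k,i}=\pm\delta_{y_k}$ for $k=1,2$. As $\|\omega_{1,i}\pm\omega_{2,i}\|=\|\delta_{x_1}\pm\delta_{x_2}\|\ge d(x_1,x_2)$, we get $d(y_1,y_2)\ge d(x_1,x_2)$. So $b_0(y_1)b_0(y_2)=0$, and the claim follows.

Given $\f\in F$, put $g(x)=K_xZW_{x,1}\f$. This is a bounded Lipschitz function with values in $E_0$, so $g\in V_0$. For every grid, \eqref{lift} gives
\[
\phi_{xy'}(g)=v_x(ZW_{x,1}\f)=v_x(\f)=\phi_{xy'}(T^{-1}\tilde\f)
\]
for all $y'$ and all $x\in X$, hence for all $x\in\hX$. So $\tilde\f-Tg\in\Lip(Y,F_1)$, and evaluation at $y$ gives $\f\in F_0+F_1$. The other assertion is the mirror of this one.
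\end{proof}

Thus $T=T_0\oplus T_1$, where $T_k$ is the restriction of $T$ to $V_k$.

\begin{lemma}\label{isflip}
$T_0$ is a flip.
\end{lemma}

\begin{proof}
For $f\in V_0$, $x\in X$ and $y\in Y$, let $P_xf$ be the function constant on $X$ with value $f(x)$. Let $Q_yf$ be the function constant on $Y$ with value $Tf(y)$. Every node of a grid takes the value $\phi_{xy}(f)$ at both $P_xQ_yf$ and $Q_yP_xf$. Hence $P_xQ_y=Q_yP_x$ on $V_0$.

Let $G$ be the space of elements of $V_0$ that are constant on $X$ and constant on $Y$. Define
\[
U\e(y)=Q_y\tilde\e\quad(\e\in E_0),\qquad U'\f(x)=P_xT^{-1}\tilde\f\quad(\f\in F_0).
\]
Then $U$ maps $E_0$ into $\Lip(Y,G)$, and $\|U\e\|=\|T\tilde\e\|=\|\e\|$. Given $\gamma\in\Lip(Y,G)$, there is $g\in V_0$ with $Q_yg=\gamma(y)$ for all $y$. Then $Q_yP_xg=P_x\gamma(y)=Q_yg$ for all $y$, so $P_xg=g$. Thus $g=\tilde\e$ for some $\e\in E_0$, and $\gamma=U\e$. So $U$ is a surjective isometry, and by symmetry so is $U'$. Finally,
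\[
U(f(x))(y)=Q_yP_xf=P_xQ_yf=U'(Tf(y))(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{isfibred}
$T_1$ is fibred.
\end{lemma}

\begin{proof}
Restriction identifies $\PP(F)$ with $\Ext(F_1)$, and $\PP(E)$ with $\Ext(E_1)$. So we may assume $T=T_1$, with Proposition~\ref{rows} holding on all of $\Ext(F)$. We have to construct $J$. Fix $y_0\in Y$, and for $\e\in E$ and $x\in X$ put
\[
B_x\e=T^{-1}\bigl(y\mapsto J_yK_xJ_y\e\bigr)(x),\qquad J\e=T(x\mapsto B_x\e)(y_0).
\]
The functions in parentheses are bounded and Lipschitz, and the formula for $B_x$ extends by continuity to $x\in\hX$.

If $u\ot\delta_x=v\ot\delta_p$ is a node, then $v\circ J_p=u$ and $u\circ K_x=v$. Hence $u(B_x\e)=v(J_pK_xJ_p\e)=u(\e)$. If \eqref{twist} holds, then $u\circ K_z=0$ and $v\circ J_y=0$. Hence
\[
u(B_z\e)=v(J_pK_zJ_p\e)-v(J_yK_zJ_y\e)=0.
\]
It follows that $v\circ J=u$ whenever $y_0$ has label $u$ for $v$.

Now let $v\ot\delta_p=u\ot\delta_x$ be any node. Take $v_i\to v$ as in Proposition~\ref{rows} for the set $\{y_0,p\}$. Eventually $v_i\ot\delta_p$ is a node, with label $u_i\to u$, and $v_i\circ J=\pm u_i$. So $v\circ J=\pm u$. The mirror construction gives $K:F\to E$ with $u\circ K=\pm v$ for every node.

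Generic $v$ and generic $u$ occur in some node. Therefore $J$ and $K$ are contractions, and $(JK)^2$ and $(KJ)^2$ are the identity maps. So $J\in I(E,F)$. All labels for $v$ equal $\pm v\circ J$, and all labels for $u$ equal $\pm u\circ J^{-1}$. The formula in Definition~\ref{fibred} now follows from Proposition~\ref{rows} and its mirror. The map $y\mapsto\omega_y$ is isometric because $\|u\|=\|v\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is clear, since $\Lip(X,E_0\oplus_\infty E_1)$ is the $\ell_\infty$-sum of $\Lip(X,E_0)$ and $\Lip(X,E_1)$. Conversely, let $T$ be an isometry. If $X$ is a single point, then $T$ is a flip with $G=F$; similarly for $Y$. Otherwise apply Lemmas~\ref{split}, \ref{isflip} and~\ref{isfibred}.

In the complex case, multiplication by a scalar of modulus one permutes the grids. So $E_k$, $F_k$ and $G$ are complex subspaces, and the formulas for $U$, $U'$ and $J$ define complex-linear maps.
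\end{proof}

\begin{proof}[Proof of Proposition~\ref{components}]
Identify the two spaces with $V$ as before. Let $\Pi_i$ and $\Pi_j'$ be the multiplications by $\mathbf 1_{X_i}$ and $\mathbf 1_{Y_j}$. Then $V$ is the $\ell_\infty$-sum of the ranges of the $\Pi_i$, and also of the ranges of the $\Pi'_j$.

For each $\phi\in\Ext(V)$, the functional $\phi\circ\Pi_j'$ is $\phi$ or $0$, and extreme points of different kinds are at distance $2$. So for $u\in\Ext(E)$, the kind of $u\ot\delta_x$ does not depend on $x\in X_i$. Hence $(\Pi_j'f)(x)=\Pi_{ij}(f(x))$ on $X_i$, where $\Pi_{ij}\e=(\Pi_j'\tilde\e)(x)$ and $u\circ\Pi_{ij}\in\{0,u\}$ for all $u\in\Ext(E)$. The range $E_{ij}$ of the projection $\Pi_{ij}$ is thus an $\ell_\infty$-summand of $E$.

It follows that $\Pi_i$ and $\Pi'_j$ commute, and that the range of $\Pi_i\Pi_j'$ is $\Lip(X_i,E_{ij})$. By symmetry, this range is also of the form $\Lip(Y_j,F_{ij})$. Finally, $V$ is the $\ell_\infty$-sum of these ranges.
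\end{proof}

\begin{proof}[Proof of Proposition~\ref{separable}]
Apply Definition~\ref{fibred} to countable dense subsets of $X$ and $Y$. Since $v\mapsto v\circ J$ is a homeomorphism of $\Ext(F)$ onto $\Ext(E)$, for generic $v$ the maps $f\mapsto v\circ J\circ f$ and $f\mapsto v\circ Tf$ have the same kernel. They send the open unit ball of $V$ onto those of $\Lip(X)$ and $\Lip(Y)$, respectively. So they induce a surjective isometry $S_v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
Each of (1) and (2) is clearly sufficient. Conversely, decompose an isometry $T$ as in Theorem~\ref{main}. If $F_1=\{0\}$, then $T$ is a flip and (2) holds. Otherwise, Proposition~\ref{separable} and the scalar theorem show that $\hX$ and $\hY$ are isometric. Then $E_0\cong\Lip(Y,G)\cong\Lip(X,G)\cong F_0$, as $G$ is complete, and $E_1\cong F_1$ through $J$. So (1) holds.
\end{proof}

\section{The case when the centralizers are trivial}\label{striv}

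\begin{proof}[Proof of Theorem~\ref{trivial}]
The projection onto an $\ell_\infty$-summand is a multiplier, so $E$ and $F$ have only trivial summands. Hence Proposition~\ref{components} matches the $2$-components bijectively, and we may assume that $X$ and $Y$ are $2$-connected. By Theorem~\ref{main}, $T$ is a flip or is fibred. Assume that it is fibred.

For $a\in\Lip(X)$ and $y\in Y$, let $W\f=T(aJ^{-1}\f)(y)$. For generic $v$ we have $v\circ W=\omega_y(a)v$. So $W$ is a multiplier, hence a real scalar, which we call $Sa(y)$. Thus
\[
T(a\e)=(Sa)\,J\e\qquad(a\in\Lip(X),\ \e\in E).
\]
The map $S:\Lip(X)\to\Lip(Y)$ is a linear isometry, and the same argument for $T^{-1}$ shows that it is onto. By the scalar theorem, $S$ is elementary. Its formula, with $\pm J$ as weight, defines an elementary isometry $T'$ of $\Lip(\hX,\widehat E)$ onto $\Lip(\hY,\widehat F)$ that agrees with $T$ on all products $a\e$.

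For $u\in\Ext(E)$ and $x\in X$, the functional $\phi=(u\ot\delta_x)\circ(T')^{-1}\circ T$ has norm at most $1$, and $\phi(\tilde\e)=\phi(\pi_x\e)=u(\e)$. By Lemma~\ref{peak}, $\phi=u\ot\delta_x$. Hence $Tf=T'f$ for all $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $E$ and $F$ be normed spaces satisfying (3). In Theorem~\ref{trivial}, $T_i$ can be a flip only if $X_i$ and $Y_i$ are single points, and then it is elementary. Distinct $2$-components are at distance $2$, so the data of the maps $T_i$ combine to show that $T$ is elementary. This proves the last assertion, and that (3) implies (1). Obviously (1) implies (2). We now show that (2) fails when (3) does.

Suppose $E=\Lip(Z,G)$, where $Z$ has more than one point, and let $T$ exchange the variables in $\Lip(Z,E)$. Then $\|T\tilde\e(z)\|=\|\e(z)\|$, which for suitable $\e$ and $z$ lies strictly between $0$ and $\|\e\|$. For an elementary map this number is always $0$ or $\|\e\|$.

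Suppose next that $E$ has a nonscalar multiplier $W$, with $\|W\|\le1$ and $u\circ W=\lambda(u)u$. Since $E$ is complete, polynomial approximation gives for each $q\in C[-1,1]$ an operator $q(W)$ with $u\circ q(W)=q(\lambda(u))u$. Let $f\in\Lip(\R,E)$ and $x\in\R$. Take partitions of unity $(q_k)$ on $[-1,1]$, and points $t_k$ in the supports of the $q_k$. As the diameters of the supports tend to $0$, the sums $\sum_kq_k(W)f(x+t_k)$ converge to a vector $Tf(x)\in E$ with
\[
u(Tf(x))=u\bigl(f(x+\lambda(u))\bigr)\qquad(u\in\Ext(E)).
\]
So $T$ is a linear isometry of $\Lip(\R,E)$, whose inverse is obtained from $-W$.

In the complex case, the functionals $\e\mapsto u(\zeta\e)$ with $|\zeta|=1$ are all extreme and fill a circle in a real plane. They therefore share one eigenvalue, and $T$ is complex-linear.

Finally, $\R$ is not of type $\mathbf A$. If $T$ were elementary, $Tf(0)$ would depend on the value of $f$ at a single point. This is false, because $\lambda$ is not constant.
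\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} J. Araujo and L. Dubarbie, \emph{Noncompactness and noncompleteness in isometries of Lipschitz spaces}, J. Math. Anal. Appl. 377 (2011), 15--29. Numbering as in arXiv:1006.2995.

\bibitem{B} E. Behrends, \emph{$M$-structure and the Banach--Stone theorem}, Lecture Notes in Math. 736, Springer, 1979.

\bibitem{BFJ} F. Botelho, R. J. Fleming and J. E. Jamison, \emph{Extreme points and isometries on vector-valued Lipschitz spaces}, J. Math. Anal. Appl. 381 (2011), 821--832.

\bibitem{C} G. Choquet, \emph{Lectures on analysis}, Vol. II, Benjamin, 1969.

\bibitem{E} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{GPR} L. Garc\'ia-Lirola, A. Proch\'azka and A. Rueda Zoca, \emph{A characterisation of the Daugavet property in spaces of Lipschitz functions}, J. Math. Anal. Appl. 464 (2018), 473--492.

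\bibitem{HO} O. Hatori and S. Oi, \emph{Isometries on Banach algebras of vector-valued maps}, arXiv:1709.05782.

\bibitem{J} K. Jarosz, \emph{Isometries between injective tensor products of Banach spaces}, Pacific J. Math. 121 (1986), 383--396.

\bibitem{JV} A. Jim\'enez-Vargas and M. Villegas-Vallecillos, \emph{Linear isometries between spaces of vector-valued Lipschitz functions}, Proc. Amer. Math. Soc. 137 (2009), 1381--1388.

\bibitem{M} E. Mayer-Wolf, \emph{Isometries between Banach spaces of Lipschitz functions}, Israel J. Math. 38 (1981), 58--74.

\bibitem{MS1} M. Mojahedi and F. Sady, \emph{Isometries on certain non-complete vector-valued function spaces}, arXiv:1809.00328.

\bibitem{MS2} M. Mojahedi and F. Sady, \emph{Isometries between completely regular vector-valued function spaces}, arXiv:2003.01566.

\bibitem{R} A. Ranjbar-Motlagh, \emph{A note on isometries of Lipschitz spaces}, J. Math. Anal. Appl. 411 (2014), 555--558.

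\bibitem{W} N. Weaver, \emph{Isometries of noncompact Lipschitz spaces}, Canad. Math. Bull. 38 (1995), 242--249.

\end{thebibliography}

\end{document}
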